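\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\seq}{\subseteq}
\newcommand{\ws}[1]{\langle #1\rangle_{\mathrm{ws}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\calclayout

\begin{document}

\title{Atypical intersections without Ax--Schanuel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unlikely intersection, Zilber--Pink, Mordell--Lang, semiabelian variety, $j$-function, monodromy}
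\subjclass[2020]{11G10, 11G18}

\begin{abstract}
Let $\Gamma$ be a structure of finite rank in a semiabelian variety or in $Y(1)^n$. Aslanyan proved that the maximal $\Gamma$-atypical subvarieties of any given subvariety are finite in number. The known proofs combine the Mordell--Lang theorem with a weak Zilber--Pink theorem, which in turn rests on Ax--Schanuel. We deduce the result directly from Mordell--Lang. Weak Zilber--Pink and Ax--Schanuel are replaced by an elementary lemma on holomorphic maps of constant rank, and one argument, with no induction, covers both settings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Zilber--Pink conjecture}
Two subvarieties $V$ and $T$ of a variety $S$ are expected to meet in dimension $\dim V+\dim T-\dim S$. An irreducible component of $V\cap T$ of larger dimension is called \emph{atypical in $S$}. The conjecture of Zilber \cite{Zil}, Bombieri--Masser--Zannier \cite{BMZ} and Pink \cite{Pink} predicts that, when $V$ is fixed and $T$ runs through the special subvarieties of $S$, only finitely many of these components are maximal. According to \cite{DO}, proofs of the conjecture have very recently been announced. We make no use of them. Our aim is a short proof of a known statement of this kind.

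Throughout, $\s$ is a complex semiabelian variety or $Y(1)^n=\C^n$. In the first case the \emph{weakly special} subvarieties are the cosets of semiabelian subvarieties. In the second they are the irreducible components of the sets cut out by modular equations $\Phi_N(x_k,x_l)=0$ and equations $x_k=\text{constant}$. Subvarieties are closed unless we say otherwise, and ``dense'' means Zariski dense.

An irreducible $X\seq\s$ lies in a smallest weakly special subvariety $\ws X$. We call
\[ \delta(X):=\dim\ws X-\dim X \]
the \emph{defect} of $X$. (It is often called the weakly special defect; no other defect will be needed.)

\subsection{$\Gamma$-special varieties and the Mordell--Lang conjecture}
A \emph{structure of finite rank} in a semiabelian variety is a subgroup $\Gamma$ with $\dim_{\mathbb Q}\Gamma\otimes\mathbb Q<\infty$. In $Y(1)^n$ it is a set $\Gamma=\overline\Xi^{\,n}$, where $\overline\Xi\seq\C$ is a union of Hecke orbits, all but finitely many of which consist of special points.

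\begin{definition}
Fix a structure of finite rank $\Gamma\seq\s$.
\begin{itemize}[leftmargin=0.5cm]
\item A \emph{$\Gamma$-special} subvariety is a weakly special subvariety that meets $\Gamma$.
\item A \emph{$\Gamma$-subvariety} is an irreducible subvariety $X$ such that $\ws X$ meets $\Gamma$.
\item Let $V\seq S$ with $S$ weakly special. A $\Gamma$-subvariety is a \emph{$\Gamma$-atypical subvariety of $V$ in $S$} if it is a component of $V\cap T$, atypical in $S$, for some weakly special $T\seq S$.
\end{itemize}
\end{definition}

Note that an irreducible subvariety containing a $\Gamma$-subvariety is again one. The following theorem is the only deep result we use. See \cite{McQ} for semiabelian varieties and \cite[Theorem 6.6]{Pila}, which extends \cite{HP12}, for $Y(1)^n$.

\begin{theorem}[Mordell--Lang]\label{ML}
Let $\Gamma\seq\s$ be a structure of finite rank. If $Z\seq\s$ is irreducible and $Z\cap\Gamma$ is dense in $Z$, then $Z$ is weakly special.
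\end{theorem}

\subsection{Main results and key ideas of the proofs}
We give a new proof of the main theorem of \cite{Asl}.

\begin{theorem}[{Aslanyan, \cite[Theorem 1.8]{Asl}}]\label{main}
Suppose $\s$ is a semiabelian variety or $Y(1)^n$, $\Gamma\seq\s$ is a structure of finite rank, and $V$ is a subvariety of a $\Gamma$-special $S\seq\s$. Then the maximal $\Gamma$-atypical subvarieties of $V$ in $S$ are finite in number.
\end{theorem}

Taking $V=Z$ and $S=\ws Z$ recovers Theorem \ref{ML}, so that input cannot be avoided. Theorem \ref{main} will follow at once from the next statement. Its shape is borrowed from the formulations of Zilber--Pink by defect in \cite[Section 2]{HP16} and \cite[Section 12]{BD21}.

\begin{theorem}\label{dense}
Let $Z\seq\s$ be irreducible and let $d$ be an integer. If the union of the $\Gamma$-subvarieties of $Z$ of defect at most $d$ is dense in $Z$, then $\delta(Z)\le d$.
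\end{theorem}

The proof in \cite{Asl} starts from weak Zilber--Pink theorems, which confine the atypical components to finitely many families. These come from the Ax--Schanuel theorems for semiabelian varieties \cite{Kir} and for the $j$-function \cite{PT}, made uniform by compactness. Mordell--Lang is then applied to each family, and an induction on $\dim S$ completes the argument. Aslanyan and Daw \cite{AD} follow the same plan for Shimura varieties. Barroero and Dill \cite{BD24} reprove Theorem \ref{main} in an axiomatic framework, where the finiteness of the families is an axiom, again verified through Ax--Schanuel. Baldi and Urbanik \cite{BU} prove such finiteness without o-minimality, but by means of the Ax--Schanuel theorem of \cite{BCFN}.

Our simplification is to dispense with this whole chain: we need no Ax--Schanuel theorem, no uniformity, no finiteness of families and no induction. Apart from Theorem \ref{ML} we assume only standard facts, and we prove the two classical statements on monodromy that we need.

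Here is the idea, for a subvariety $Z$ of a semiabelian variety with $\ws Z=\s$. Each of the given subvarieties $X\seq Z$ lifts to an affine subspace of $\Lie\s$, namely a lift of $\ws X$. By taking a Zariski closure we place these subspaces in one connected analytic family. Translation by a period of $X$ fixes the subspace attached to $X$ and preserves the germ of the family there. The stabiliser of a germ is Zariski closed, so the complex span of the periods is tangent to the family near this member, and hence everywhere. Thus the family can move in the directions of all the $\ws X$ at once. Mordell--Lang supplies the remaining directions. So a general member of the family is transverse to $Z$, which gives $\delta(Z)\le d$.

Several ingredients have precedents. Algebraic foliations on bundles over $\s$ are applied to atypical intersections in \cite{BiD,BU}. Showing that a stabiliser is normalised by monodromy is a familiar step in proofs of Ax--Schanuel, for example in \cite{MPT}. Lemma \ref{tangency} is a holonomy argument, and its closest relatives known to us are the construction of a Lie algebra from an atypical intersection with a leaf in \cite{BCFN} and the use of image germs in \cite[Section 3]{BNS}. Those papers must handle transcendental intersections. Ours are algebraic and have their own monodromy, which is what makes the argument short.

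Sections \ref{sec-semiab} and \ref{sec-modular} set up the same notation in the two settings. The theorems are proven in Section \ref{sec-proof}, and Section \ref{sec-optimal} records a consequence for optimal varieties. We do not discuss the variant for parametric families in \cite[Section 4]{Asl}.

\section{Flats and monodromy in semiabelian varieties}\label{sec-semiab}

Let $\s$ be semiabelian. Put $\s^\circ:=\s$ and $D:=\Lie\s$, and let $u:D\to\s^\circ$ be the exponential map. Let $G$ be the vector group of translations of $D$, and let $\Lambda:=\ker u\seq G$.

The \emph{type} of an irreducible $X\seq\s$ is the number $m:=\dim\ws X$. Fix a type. A \emph{flat} is an affine subspace of $D$ of dimension $m$. The flats form a smooth variety $Q$ on which $G$ acts algebraically. Let $F$ be the Grassmannian of $m$-dimensional linear subspaces of $D$, and set
\[ P:=\s^\circ\times F,\qquad \tilde P:=D\times F. \]
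Then $\tilde P\to P$ is a Galois covering with group $\Lambda$. The map $\phi:\tilde P\to Q$ given by $\phi(z,f):=z+f$ has the following properties.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item The map $\phi$ is $\Lambda$-equivariant, and $(z,f)\mapsto(z,\phi(z,f))$ identifies $\tilde P$ with the complex manifold $\{(z,L)\in D\times Q: z\in L\}$. In particular, $\ker d\phi$ at $(z,L)$ is $T_zL$.
\item The bundle $\ker d\phi$ is the pullback of an algebraic subbundle $\mathcal F$ of the tangent bundle of $P$.
\item If $X$ has the given type and meets $\s^\circ$, then $P\to\s^\circ$ has an algebraic section over a smooth dense open subset of $X$, with image $\hat X$ say, such that $\phi$ is locally constant on the preimage of $\hat X$ in $\tilde P$.
\end{enumerate}

Indeed, (F1) is clear, and in (F2) the fibre of $\mathcal F$ at $(x,f)$ is $f\times 0$. In (F3) take the constant section $\Lie T$, where $\ws X$ is a coset of $T$.

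\begin{notation}
For a smooth irreducible locally closed $Y\seq P$, let $\tilde Y$ be a connected component of its preimage in $\tilde P$. The stabiliser $\Lambda_Y$ of $\tilde Y$ in $\Lambda$ is the image of $\pi_1(Y)$. Let $G_Y$ be the Zariski closure of $\Lambda_Y$ in $G$.
\end{notation}

Recall that for a dominant morphism of smooth irreducible complex varieties the induced map on fundamental groups has image of finite index \cite[4.4.17]{Del}.

\begin{lemma}\label{mon-semiab}
Let $X$ be the closure of the image of $Y$ in $\s$, and let $\ws X$ be a coset of the semiabelian subvariety $T$. Then $G_Y=\Lie T$.
\end{lemma}

\begin{proof}
The set $X-X$ generates $T$. So for large $k$ the map $Y^{2k}\to T$, given by the alternating sum of the images in $\s$, is dominant. Its image on fundamental groups is $\Lambda_Y$, which therefore has finite index in $\pi_1(T)=\Lambda\cap\Lie T$. The Zariski closure of a subgroup of $G$ is its complex span. Finally, $\pi_1(T)$ spans $\Lie T$, since this holds for tori and abelian varieties and passes to extensions.
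\end{proof}

\section{Flats and monodromy in $Y(1)^n$}\label{sec-modular}

Now let $\s=Y(1)^n$ and $\s^\circ:=(\C\setminus\{0,1728\})^n$. Let $u:=(j,\dots,j)$ and $D:=u^{-1}(\s^\circ)\seq\mathbb H^n$. Then $u:D\to\s^\circ$ is a Galois covering with group $\Lambda:=\PSL_2(\mathbb Z)^n$, a subgroup of $G:=\PGL_2(\C)^n$.

Given an irreducible $X\seq\s$, let $C$ be the set of indices of the coordinates that are constant on $X$. The other indices fall into classes, two being equivalent when the corresponding coordinates satisfy a modular equation on $X$. Let $A$ consist of the least elements of the classes, let $B$ consist of their remaining elements, and let $b^*\in A$ represent the class of $b\in B$. These data form the \emph{type} of $X$. There are finitely many types, and $m:=|A|$ equals $\dim\ws X$.

Fix a type. A \emph{flat} is a subvariety of $(\mathbb P^1)^n$ defined by equations
\[ z_b=g_bz_{b^*}\quad(b\in B),\qquad z_c=\zeta_c\quad(c\in C), \]
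with $g_b\in\PGL_2(\C)$ and $\zeta_c\in\mathbb P^1$. The flats form the smooth variety $Q:=\PGL_2(\C)^B\times(\mathbb P^1)^C$, on which $G$ acts algebraically. Put $F:=(\C^\times\times\C)^B$, and define $P$, $\tilde P$, $\Lambda_Y$ and $G_Y$ as before. We construct $\phi$ and check (F1)--(F3).

Near $z\in D$ the functions $x_k=j(z_k)$ are local coordinates. On a flat through $z$, each $x_b$ is a function $y_b=j\circ g_b\circ j^{-1}$ of $x_{b^*}$, and the derivatives $(y_b',y_b'')_{b\in B}$ at $u(z)$ give a point of $F$. Every invertible $2$-jet belongs to exactly one M\"obius transformation, which depends holomorphically on the jet. So we get a bijection from the flats through $z$ to $F$, and we let $\phi(z,\cdot)$ be its inverse. As $u$ is $\Lambda$-invariant, (F1) holds.

The Schwarzian derivative $R$ of $j^{-1}$ is a rational function, regular on $\C\setminus\{0,1728\}$. Taking Schwarzian derivatives in $j^{-1}\circ y_b=g_b\circ j^{-1}$ gives
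\[ \frac{y_b'''}{y_b'}-\frac32\Big(\frac{y_b''}{y_b'}\Big)^2+R(x_b)\,(y_b')^2=R(x_{b^*}). \]
Thus $y_b'''$ is a regular function on $P$. This proves (F2), because $\ker d\phi$ is spanned by the vector fields
\[ \frac{\partial}{\partial x_a}+\sum_{b^*=a}\Big(y_b'\frac{\partial}{\partial x_b}+y_b''\frac{\partial}{\partial y_b'}+y_b'''\frac{\partial}{\partial y_b''}\Big),\qquad a\in A. \]

For (F3), differentiate implicitly the equations $\Phi_{N_b}(x_{b^*},x_b)=0$ that hold on $X$. The coordinates involved are not constant, so this defines $y_b'\ne0$ and $y_b''$ as regular functions on a dense open subset of $X$. They give the required section, since each local branch of a modular curve has the form $j\circ g\circ j^{-1}$ with a fixed $g\in\GL_2^+(\mathbb Q)$.

The next lemma is a classical case of the monodromy theorem of Deligne and Andr\'e \cite{Del,And}. For completeness we prove it directly.

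\begin{lemma}\label{mon-modular}
Let $Y\seq P$ be smooth, irreducible and locally closed.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1cm]
\item If $x_k$ is not constant on $Y$, then $G_Y$ surjects onto the $k$-th factor of $G$.
\item If the image of $Y$ lies in no proper weakly special subvariety of $\s$, then $G_Y=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $x_k:Y\to\C\setminus\{0,1728\}$ is dominant, so the $k$-th projection of $\Lambda_Y$ has finite index in $\PSL_2(\mathbb Z)$.

(b) Suppose $G_Y\neq G$. The algebraic group $\PGL_2(\C)$ is simple and its automorphisms are inner. By (a) and Goursat's lemma, there are $k\ne l$ and $g\in\PGL_2(\C)$ such that $\lambda_lg=g\lambda_k$ for all $\lambda\in\Lambda_Y$. By (a) this $g$ is unique, so it is fixed by $\mathrm{Aut}(\C)$ and is represented by a rational matrix. Let $\Delta$ be the discriminant cusp form of weight $12$. The function
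\[ \theta:=\Delta(z_k)\,\Delta(z_l)\,\det\Big(g\binom{z_k}{1},\binom{z_l}{1}\Big)^{12} \]
on $\tilde Y$ is $\Lambda_Y$-invariant, so it descends to $Y$. We have $|\theta|=O(\nu(z_k)\nu(z_l))$, where $\nu(z):=|\Delta(z)|(1+|z|)^{12}$. A fixed element of $\SL_2(\mathbb Z)$ changes $\nu$ by a bounded factor.

Restrict $\theta$ to the normalisation of an irreducible curve in $Y$ on which $x_k$ is not constant. Let $t$ be a local parameter at a puncture, with $0\le\arg t<2\pi$. Up to $\SL_2(\mathbb Z)$, either $z_k$ converges in $\mathbb H$ as $t\to0$, or $x_k$ has a pole of order $e>0$ and $z_k=\frac{e}{2\pi i}\log t+O(1)$. So $\nu(z_k)$ is bounded, and tends to $0$ in the second case. The same applies to $z_l$. Hence $\theta$ extends holomorphically to the complete curve and vanishes at a pole of $x_k$, so it is zero.

Such curves cover $Y$, and $\Delta$ has no zeros. Therefore $z_l=gz_k$ on $\tilde Y$. This forces $\det g>0$ and gives a modular equation between $x_k$ and $x_l$ on $Y$, a contradiction.
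\end{proof}

\section{$\Gamma$-atypical subvarieties}\label{sec-proof}

The following lemma takes the place of Ax--Schanuel. Elements of a Lie algebra are viewed as vector fields on any space on which the group acts.

\begin{lemma}\label{tangency}
Let an algebraic group $G_0$ act on a smooth variety $Q$, and let $\phi:N\to Q$ be a holomorphic map of constant rank on a connected complex manifold. Suppose a Zariski dense subgroup $\Lambda_0\seq G_0$ acts holomorphically on $N$, commutes with $\phi$, and preserves a non-empty connected subset $E$ of a fibre of $\phi$. Then
\[ v(\phi(w))\in d\phi(T_wN)\qquad\text{for all } v\in\Lie G_0 \text{ and all } w\in N. \]
\end{lemma}

\begin{proof}
Let $\phi(E)=\{q\}$. By the constant rank theorem, $\phi$ maps a small neighbourhood of any $w\in E$ submersively onto a submanifold of $Q$. The germ $M$ of this submanifold at $q$ is locally constant as a function of $w\in E$, hence independent of $w$. So $\Lambda_0$ fixes $q$ and preserves $M$.

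Let $(\mathcal O,\mathfrak m)$ be the local ring of holomorphic germs at $q$, and let $I$ be the ideal of $M$. The group $G_0$ fixes $q$, so it acts algebraically on each finite-dimensional space $\mathcal O/\mathfrak m^k$. The image of $I$ in this space is stable under $\Lambda_0$, hence under $G_0$ and $\Lie G_0$. For $v\in\Lie G_0$, Krull's intersection theorem now gives $vI\seq\bigcap_k(I+\mathfrak m^k)=I$. That is, $v$ is tangent to $M$.

Thus the holomorphic section $v\circ\phi$ of the vector bundle $\phi^*TQ/d\phi(TN)$ vanishes on a neighbourhood of a point of $E$. Since $N$ is connected, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We may assume $\ws Z=\s$. In the semiabelian case, pick $\gamma\in\Gamma\cap\ws Z$, translate by $-\gamma$, and replace $\s$ by the subgroup $\ws Z-\gamma$ and $\Gamma$ by its intersection with that subgroup. In the modular case, omit one by one the coordinates that are constant on $Z$ or tied to another coordinate by a modular equation. Each such projection is finite on $Z$, preserves the defects of its irreducible subvarieties, and takes $\Gamma$-subvarieties to $\Gamma$-subvarieties. We must then show that $\dim\s\le\dim Z+d$.

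\smallskip
\emph{Step 1: a family of flats.}
Since $Z$ meets $\s^\circ$ and there are finitely many types, we can choose a collection $\mathcal X$ of $\Gamma$-subvarieties of $Z$ of defect at most $d$, all of one type and all meeting $\s^\circ$, whose union is dense in $Z$. Take $P$ and $\phi$ for this type.

Some irreducible component of the Zariski closure of $\bigcup_{X\in\mathcal X}\hat X$ in $P$ dominates $Z$. Let $W$ be a smooth dense open subset of it, disjoint from the other components, on which $TW\cap\mathcal F$ has constant rank. Replace each $\hat X$ by its open subset $\hat X\cap W$, and discard $X$ if this is empty. The remaining $\hat X$ have dense union in $W$, so the remaining $X$ have dense union in $Z$.

By (F2), $\phi$ has constant rank on $\tilde W$. By (F3), it is constant on each connected component of the preimage of $\hat X$, and $\dim\hat X\ge m-d$. Hence
\begin{equation}\label{kernel}
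\dim(T_w\tilde W\cap\ker d\phi)\ge m-d\qquad\text{for all } w\in\tilde W.
\end{equation}

\emph{Step 2: directions in which the family moves.}
Consider the vector space
\[ \h:=\{v\in\Lie G:\ v(\phi(w))\in d\phi(T_w\tilde W)\text{ for all }w\in\tilde W\}. \]
For $X\in\mathcal X$, choose a component $E\seq\tilde W$ of the preimage of $\hat X$. Its stabiliser $\Lambda_{\hat X}$ also preserves $\tilde W$, so Lemma \ref{tangency} gives $\Lie G_{\hat X}\seq\h$. We now define a quotient $\pi:\s\to\s'$ that is constant on every $\ws X$ and satisfies
\begin{equation}\label{vertical}
\ker d_z(\pi\circ u)\seq\{v(z):v\in\h\}\qquad\text{for all }z\in D.
\end{equation}

In the semiabelian case, write $\ws X$ as a coset of $T_X$, and let $\pi$ be the quotient by the semiabelian subvariety $\sum_{X\in\mathcal X}T_X$. Its Lie algebra $\sum\Lie T_X$ lies in $\h$ by Lemma \ref{mon-semiab}, which is \eqref{vertical}.

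In the modular case, let $\pi$ be the projection to the coordinates in $C$. As $\phi$ is equivariant, $\h$ is stable under the adjoint action of $\Lambda_W$, and hence of $G$ by Lemma \ref{mon-modular}(b). So $\h$ is a sum of simple factors of $\Lie G=\mathfrak{sl}_2^n$. By Lemma \ref{mon-modular}(a), applied to any $\hat X$, every factor with index outside $C$ occurs. This gives \eqref{vertical}.

\smallskip
\emph{Step 3: Mordell--Lang.}
Each $\ws X$ meets $\Gamma$, so $\pi(X)$ is a point of the structure of finite rank $\pi(\Gamma)$. These points are dense in the closure of $\pi(Z)$, which is therefore weakly special by Theorem \ref{ML}. Its preimage is weakly special and contains $Z$, so it is $\s$. Thus $\pi|_Z$ is dominant. Choose $w=(z,L)\in\tilde W$ such that $x:=u(z)$ is a smooth point of $Z$ at which $\pi|_Z$ is a submersion. Identifying $T_zD$ with $T_x\s$, we have
\begin{equation}\label{horizontal}
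T_xZ+\ker d_x\pi=T_x\s.
\end{equation}

\emph{Step 4: counting dimensions.}
Let $v\in\h$. The vector $(v(z),v(L))$ is tangent to $\tilde P\seq D\times Q$, because $G$ preserves the relation $z\in L$. By the definition of $\h$ there is also a vector $(\xi,v(L))\in T_w\tilde W$, and $\xi\in T_xZ$ because $W$ lies over $Z$. Subtracting and using (F1), we get $v(z)-\xi\in T_zL$. So $v(z)\in T_xZ+T_zL$, and \eqref{vertical} and \eqref{horizontal} yield
\[ T_xZ+T_zL=T_x\s. \]
On the other hand, $\dim(T_xZ\cap T_zL)\ge m-d$ by \eqref{kernel}. Since $\dim L=m$, we conclude that $\dim\s\le\dim Z+m-(m-d)=\dim Z+d$.
\end{proof}

\begin{corollary}\label{finite}
For a subvariety $V\seq\s$ and an integer $d$, the set $\mathcal A_d$ of $\Gamma$-subvarieties of $V$ of defect at most $d$ has finitely many maximal elements.
\end{corollary}

\begin{proof}
Let $Z_1,\dots,Z_r$ be the irreducible components of the Zariski closure of the union of $\mathcal A_d$. Every member of $\mathcal A_d$ lies in one of them, so the members lying in $Z_k$ have dense union in $Z_k$. Hence $Z_k$ is a $\Gamma$-subvariety, and $Z_k\in\mathcal A_d$ by Theorem \ref{dense}. The maximal elements are therefore $Z_1,\dots,Z_r$.
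\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d:=\dim S-\dim V-1$. A $\Gamma$-atypical component $X$ of $V\cap T$ has $\delta(X)\le\dim T-\dim X\le d$, so it belongs to $\mathcal A_d$. Conversely, if $X\in\mathcal A_d$, then $\ws X\seq S$, and any component of $V\cap\ws X$ containing $X$ is $\Gamma$-atypical in $S$. So the maximal $\Gamma$-atypical subvarieties are exactly the maximal elements of $\mathcal A_d$, and Corollary \ref{finite} applies.
\end{proof}

\section{Optimal varieties}\label{sec-optimal}

Versions of Theorem \ref{main} for optimal subvarieties appear in \cite[Section 5]{Asl} and \cite[Section 7]{BD24}. With the present approach the passage to optimal subvarieties is immediate.

\begin{definition}
An irreducible $X\seq V$ is \emph{weakly optimal} in $V$ if $\delta(Y)>\delta(X)$ for every irreducible $Y$ with $X\subsetneq Y\seq V$.
\end{definition}

\begin{theorem}
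Let $\Gamma\seq\s$ be a structure of finite rank and let $V\seq\s$ be a subvariety. Then only finitely many $\Gamma$-subvarieties of $V$ are weakly optimal in $V$.
\end{theorem}

\begin{proof}
Such a subvariety $X$ is maximal in $\mathcal A_{\delta(X)}$, and $0\le\delta(X)\le\dim\s$. Now use Corollary \ref{finite}.
\end{proof}

\end{document}
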